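# A short proof of the Lee–Yang asymptotics for planar orthogonal polynomials with point charges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Yang found the strong asymptotics of the orthogonal polynomials for the planar weight $e^{-N|z|^2}\prod_{j=1}^{\nu}|z-a_j|^{2c_j}$ by steepest descent on a $(\nu+1)\times(\nu+1)$ Riemann–Hilbert problem. We give a direct scalar proof for all nonzero real $c_j>-1$. A Neumann series produces a monic polynomial, Stokes' theorem shows that it is exactly the orthogonal polynomial, and Hankel's formula for $1/\Gamma$ gives its asymptotics.

## 1. Introduction

Let $a_1,\dots,a_\nu$ be distinct nonzero points of the unit disc $\mathbb D$. Let $c_1,\dots,c_\nu>-1$ be nonzero, and put $c=\sum c_j$. Let $p_n$ be the monic orthogonal polynomial of degree $n$ for the measure $\omega\,dA$ on $\mathbb C$, where
$$\omega(z)=e^{-N|z|^2}\prod_{j=1}^\nu|z-a_j|^{2c_j},\qquad N=n .$$

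**Previous results.** Balogh, Bertola, Lee and McLaughlin [1] treated one charge of strength proportional to $N$, and Lee and Yang [4] treated one fixed charge. Hedenmalm and Wennman [3] treat general potentials outside the droplet and near its boundary. The asymptotics of $p_n$ in the whole plane for arbitrary $\nu$ are due to Lee and Yang [6, Theorems 1.5 and 1.6]. I know of no other proof of their result.

Their proof starts from the type II multiple orthogonality and the matrix Riemann–Hilbert problem of [5]. It then needs a $\nu\times\nu$ matrix of Laplace integrals with all its connection matrices, three transformations, global and local parametrices, a partial Schlesinger transform and a small-norm theorem.

**What is new.** We prove their theorem without any of these tools. Our proof rests on an exact formula (Theorem 2),
$$p_n=g_0r_0+g_1r_1+\dots+g_\nu r_\nu .$$
The $g_k$ are elementary functions. The $r_k$ solve a linear system whose operator is nilpotent up to an exponentially small error. No monodromy factor has to be computed, and the local asymptotics follow from the global ones by the maximum principle. We use only basic complex analysis and standard facts about the gamma and incomplete gamma functions.

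Lee and Yang work under the assumption

> (NC) no three of $0,a_1,\dots,a_\nu$ are collinear,

and remark that it can be removed. We assume (NC) in Sections 3–6 and remove it in Section 7. The Appendix checks that our constants equal theirs. It also shows that a factor $1+O(1/N)$, omitted from one case of their local formula, is necessary.

**Sources of ideas.** The cuts and the exponentials below are those of [6]. Applying Stokes' theorem to a primitive of the weight goes back to [1, 5]. For positive integers $c_j$, the exact formula reduces to the type I Hermite–Padé relation of Berezin, Kuijlaars and Parra [2, Theorem 2.1(d)]. Series of iterated Cauchy transforms were used for orthogonality on curves in [7, 8].

**Conventions.** The indices $i,j$ run over $1,\dots,\nu$, and $k,l$ run over $0,\dots,\nu$. *Negligible* means $O(e^{-\delta N})$ for some $\delta>0$. Throughout, $N$ is large.

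## 2. Statement

### The multiple Szegő curve

Put $\phi_0(z)=\log|z|$ and $\phi_j(z)=\operatorname{Re}(\bar a_jz)+\lambda_j$.

**Lemma 1.** *There are unique real numbers $\lambda_j$ such that*
$$\phi_j(a_j)=\max_{k\ne j}\phi_k(a_j)\qquad\text{for all }j. \tag{1}$$
*Write $j\to k$ if this maximum is attained at $k$. The arrows form no cycle, and $\phi_j<0$ on the unit circle.*

*Proof.* Write $\phi_j(z)=\frac12|z|^2-\frac12|z-a_j|^2-L_j$, and put $L_0=0$. On the complete graph with vertices $0,\dots,\nu$, define edge lengths
$$\operatorname{len}(j,0)=\tfrac12|a_j|^2-\log|a_j|>\tfrac12,\qquad \operatorname{len}(j,i)=\tfrac12|a_j-a_i|^2>0 .$$
Then (1) reads $L_j=\min_{k\ne j}(\operatorname{len}(j,k)+L_k)$. The graph distance to $0$ is a solution.

For any solution, $L$ strictly decreases along arrows. So there is no cycle, and the arrows lead from $j$ to $0$ along a path of length $L_j$. The equation shows that no path is shorter, which gives uniqueness. On the unit circle, $\phi_j\le\frac12-L_j<0$. ∎

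Let $\Omega_k$ be the part of $\mathbb D$ where $\phi_k$ exceeds all the other $\phi_l$, with $\{|z|\ge1\}$ added to $\Omega_0$. The complement of $\bigcup_k\Omega_k$ is the *multiple Szegő curve*. These are the regions of [6], since the normalisation $a_j\in\partial\Omega_j$ used there implies (1).

Call the configuration *generic* if exactly one arrow leaves each $j$. Then each $j$ has a unique *chain* $j=k_s\to\dots\to k_1\to0$.

In [6], generic means that each $a_j$ borders exactly two regions. Under (NC) this implies our condition. Indeed, if $\phi_j$ and two other $\phi_k$ were maximal at $a_j$, their gradients ($a_k$, or $1/\bar a_j$ for $k=0$) would not be collinear, and at least three regions would meet there.

### The leading terms

For $j\ne k$ we use the following notation.

| | $k=0$ | $k\ge1$ |
|---|---|---|
| coordinate $m_{jk}(z)$ | $1-a_j/z$ | $(z-a_j)/(a_k-a_j)$ |
| cut $B_{jk}$, where $m_{jk}\le 0$ | $[0,a_j]$ | $a_j+(a_j-a_k)[0,\infty)$ |
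| $d_{jk}=1/m_{jk}'(a_j)$ | $a_j$ | $a_k-a_j$ |
| $b_{jk}$ | $1-\lvert a_j\rvert^2$ | $\lvert a_j-a_k\rvert^2$ |

Thus $B_{jk}$ is the shadow of $a_j$ in light coming from $a_k$, or coming radially from $\infty$ if $k=0$. With principal powers, put
$$V_k=\prod_{j\ne k}m_{jk}^{c_j},\qquad E_0=z^n,\qquad E_j=e^{N(\bar a_jz+\ell_j)},\qquad g_k=\frac{E_k}{V_k}.$$
Here $\operatorname{Re}\ell_j=\lambda_j$, so $|E_k|=e^{N\phi_k}$. In the generic case we fix $\operatorname{Im}\ell_j$ along the chains so that $E_j(a_j)=E_k(a_j)$ when $j\to k$. Define
$$v_{jk}=\prod_{i\ne j,k}m_{ik}(a_j)^{-c_i},\qquad \beta_{jk}=\frac{v_{jk}(Nb_{jk})^{c_j-1}}{\Gamma(c_j)},\qquad \kappa_j=a_{k_1}\beta_{k_10}\,\beta_{k_2k_1}\cdots\beta_{k_sk_{s-1}}, \tag{2}$$
where the last product runs along the chain of $j$. Each $\kappa_j$ is a nonzero constant times a power of $N$. The leading terms are
$$\mathcal A_0=g_0,\qquad \mathcal A_j=-\frac{\kappa_j\,g_j}{z-a_j}.$$

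The local behaviour involves the entire function
$$\mathcal E_\alpha(\zeta)=\sum_{h\ge0}\frac{\zeta^h}{\Gamma(h+\alpha+1)}=\frac{e^\zeta}{\zeta^{\alpha}}-f_\alpha(\zeta),\qquad f_\alpha(\zeta)=\frac{e^\zeta\,\Gamma(\alpha,\zeta)}{\zeta^{\alpha}\,\Gamma(\alpha)} .$$
Here $f_\alpha(\zeta)=O(1/\zeta)$ as $\zeta\to\infty$, uniformly in $|\arg\zeta|\le\pi$ [9, §§8.7, 8.11(i)].

**Theorem 1** (Lee–Yang). *For a generic configuration, the following hold as $n=N\to\infty$.*

**(a)** *Uniformly on closed subsets of $\Omega_0$, $\;p_n=\mathcal A_0(1+\varepsilon_0)$ with $\varepsilon_0$ negligible.*

**(b)** *Let $K\subset\mathbb D\setminus\{a_1,\dots,a_\nu\}$ be compact. Let $J$ be the set of $k$ such that $\phi_k=\max_l\phi_l$ somewhere on $K$. Uniformly on $K$,*
$$p_n=\sum_{k\in J}\mathcal A_k(1+\varepsilon_k),\qquad \varepsilon_0\text{ negligible},\quad \varepsilon_j=O(1/N).$$
*So there is one term inside each region, and there are two near an arc separating two regions.*

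**(c)** *Let $j\to k$, and let $\zeta=\log(E_k/E_j)$ with $\zeta(a_j)=0$. Uniformly on a fixed small disc about $a_j$,*
$$p_n=\mathcal A_k(1+\varepsilon)\,\frac{\zeta^{c_j}}{e^{\zeta}}\left(\frac{e^\zeta}{\zeta^{c_j}}-f_{c_j}(\zeta)+O(1/N)\right),$$
*where $\varepsilon=0$ if $k=0$, and $\varepsilon=O(1/N)$ if $k\ge1$.*

On a cut, either boundary value may be used.

## 3. A loop integral

For a small fixed $\tau>0$, let $U_{jk}$ be the set where $m_{jk}$ is at distance less than $\tau$ from the negative real axis. We need one geometric fact.

> (S) $U_{jk}$ meets none of the cuts $B_{ik}$ $(i\ne j)$, $B_{kl}$, $B_{ij}$.

For $k\ge1$, the cut $B_{jk}$ lies on a half-line from $a_k$ and omits $a_k$. By (NC), the cuts $B_{ik}$ and $B_{kl}$ lie on other half-lines from $a_k$, so they are at positive distance from $B_{jk}$. Renaming indices gives the claim for $B_{ij}$. Finally, in the $1/z$-plane the cuts $B_{j0}$ are rays on different half-lines from $0$. This proves (S).

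Choose small closed discs $D_j\subset\mathbb D\cap\bigcap_kU_{jk}$, centred at $a_j$ and disjoint from all $U_{ij}$. Choose $R<1$ so that all $U_{j0}$ lie in $|z|<R$. Put
$$X_0=\{|z|<R\},\qquad X_j=\mathbb C\setminus\Big(D_j\cup\bigcup_kB_{jk}\Big).$$
By (S), $U_{jk}\subset X_k$. We write $\|\cdot\|$ for the supremum norm on the space $H^\infty(X_k)$ of bounded holomorphic functions.

On $U_{jk}$, use the coordinate $m=m_{jk}$ and write $b=b_{jk}$. Then
$$\frac{g_k}{g_j}=\frac{E_k(a_j)}{E_j(a_j)}\;v_{jk}\,m^{-c_j}(1-m)^{\sigma}e^{N\psi(m)}, \tag{3}$$
where
$$\psi=bm,\quad\sigma=c_k\quad(k\ge1);\qquad \psi=-\log(1-m)-\frac{|a_j|^2m}{1-m},\quad\sigma=c_j-c\quad(k=0).$$
The exponential factor comes from substituting $m$ in $E_k/E_j$. For the rest, $m^{c_j}V_j/V_k$ is holomorphic on $U_{jk}$ by (S). It equals $v_{jk}$ at $a_j$, and its modulus is a constant times $|1-m|^\sigma$.

In both cases $\psi(m)=bm+O(m^2)$. The derivative $\psi'$ equals $b$ or $(b-m)/(1-m)^2$. So it is bounded near the negative axis, and $\psi'(-t)\ge b/(1+t)$ for $t\ge0$. Hence
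$$|e^{N\psi(m)}|\le C(1+|m|)^{-bN/2}\qquad\text{within distance }3/N\text{ of the negative axis}. \tag{4}$$

For $r\in H^\infty(X_k)$ and $z\notin B_{jk}$, define
$$T_{jk}r(z)=\frac1{2\pi\mathrm i}\int\frac{g_k(s)}{g_j(s)}\,\frac{r(s)\,ds}{s-z}. \tag{5}$$
The contour is a counterclockwise loop around $B_{jk}$ that leaves $z$ outside. In the $m$-plane it runs at a small constant distance from the negative axis. By (4), the integral converges and does not depend on that distance.

**Lemma 2.** *The function $T_{jk}r$ is holomorphic off $B_{jk}$ and tends to $0$ at infinity. The sum $g_jT_{jk}r+g_kr$ extends holomorphically to $U_{jk}$. Uniformly for $z\notin B_{jk}\cup D_j$,*
$$T_{jk}r(z)=\frac{E_k(a_j)}{E_j(a_j)}\,\beta_{jk}\left(-\frac{d_{jk}\,r(a_j)}{z-a_j}+O\Big(\frac{\|r\|}{N}\Big)\right). \tag{6}$$

*Proof.* For $z$ inside a fixed loop, the integral in (5) is holomorphic. By the residue theorem it equals $T_{jk}r+g_kr/g_j$ there. This gives the holomorphic extension.

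We have $ds/(s-z)=Q(m,z)\,dm$, where
$$Q=\frac1{m-m(z)}\quad(k\ge1),\qquad Q=\frac1{m-m(z)}+\frac1{1-m}\quad(k=0).$$
Of the two loops at distances $1/N$ and $3/N$ from the negative axis, choose one that stays at least $1/N$ from $m(z)$. On it $|Q|\le N+2$. Then $T_{jk}r(z)$ is the integral over this loop, minus the residue $(g_kr/g_j)(z)$ if $z$ is inside. By (4) and dominated convergence, both terms tend to $0$ as $z\to\infty$.

Now let $z\notin D_j$, so that $|m(z)|\ge2\eta$ for a fixed $\eta\in(0,\tau/2)$. Divide out the constant $E_k(a_j)/E_j(a_j)$. By (4), the residue and the part $|m|>\eta$ of the loop contribute a negligible multiple of $\|r\|$.

On the rest of the loop put $m=x/N$, so that $|x|\ge1$. Cauchy's estimate for $r$, together with (4), gives
$$(1-m)^\sigma rQ=-\frac{d_{jk}r(a_j)}{z-a_j}+O\Big(\frac{\|r\||x|}{N}\Big),\qquad e^{N\psi}=e^{bx}+O\Big(\frac{|x|^2}{N}e^{-b|x|/4}\Big).$$
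Also $m^{-c_j}dm=N^{c_j-1}x^{-c_j}dx$. The errors therefore integrate to $O(N^{c_j-2}\|r\|)$. In the main term we restore the tails of the loop, at negligible cost, and use Hankel's formula
$$\frac1{2\pi\mathrm i}\int e^{bx}x^{-c_j}\,dx=\frac{b^{c_j-1}}{\Gamma(c_j)} .$$
This proves (6). ∎

## 4. A linear system

The unit circle lies in $X_j$, apart from finitely many points. Define $T_{0j}:H^\infty(X_j)\to H^\infty(X_0)$ by
$$T_{0j}r(z)=-\frac1{2\pi\mathrm i}\oint_{|s|=1}\frac{g_j(s)}{g_0(s)}\,\frac{r(s)\,ds}{s-z}.$$
Its norm is negligible, because $\phi_j<0=\phi_0$ on the circle. Consider the system
$$r_0=1+\sum_jT_{0j}r_j,\qquad r_j=\sum_{k\ne j}T_{jk}r_k. \tag{7}$$

**Lemma 3.** *For large $N$, the system (7) has a unique solution with $r_k\in H^\infty(X_k)$, and $\|r_0-1\|$ is negligible. In the generic case, uniformly on $X_j$,*
$$r_j(z)=\kappa_j\Big(-\frac1{z-a_j}+O(1/N)\Big). \tag{8}$$

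*Proof.* Let $T=(T_{kl})$, with zero diagonal. Recall that $|E_k/E_j|=e^{N(\phi_k-\phi_j)}$. By (1) and (6), every block $T_{kl}$ has norm $O(N^C)$, and its norm is negligible unless $k\to l$.

A path of arrows has at most $\nu$ steps, so $\|T^{\nu+1}\|$ is negligible. Hence
$$(I-T)^{-1}=(I+T+\dots+T^\nu)(I-T^{\nu+1})^{-1}$$
exists and has norm $O(N^C)$.

Substituting this bound in (7), we get $r_0=1$ and $r_j=\sum_{k:\,j\to k}T_{jk}r_k$, up to negligible errors. If $j\to0$, then (6) gives (8). If $j\to k\ge1$ and (8) holds for $k$, then
$$\|r_k\|=O(|\kappa_k|),\qquad d_{jk}r_k(a_j)=\kappa_k(1+O(1/N)).$$
Since $\kappa_j=\beta_{jk}\kappa_k$, formula (6) gives (8) for $j$. Induction along the chain finishes the proof. ∎

The second equation in (7) extends $r_j$ holomorphically to $\mathbb C\setminus\bigcup_kB_{jk}$, with $r_j(z)\to0$ as $z\to\infty$.

## 5. The exact formula

**Theorem 2.** *For large $N$, the function $r_0$ is entire, and $p_n=\sum_{k=0}^\nu g_kr_k$ off the cuts. Genericity is not required.*

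*Proof.* In this proof $N$ is fixed. Put $P_k=g_kr_k$ and $P=\sum_kP_k$.

**Step 1: $P$ is a monic polynomial of degree $n$.** Fix $z_0\ne0$. Say that $j$ *shades* $k$ if $z_0\in B_{jk}$, and call an index *lit* if nothing shades it. By (S), an index that is not lit is shaded by exactly one $j$, and this $j$ is lit. For lit $j$, put
$$H_j=P_j+\sum_{k:\,z_0\in B_{jk}}P_k=\sum_{k:\,z_0\in B_{jk}}\big(g_jT_{jk}r_k+g_kr_k\big)+\sum_{k:\,z_0\notin B_{jk}}g_jT_{jk}r_k .$$
By Lemma 2, $H_j$ is holomorphic at $z_0$. If $0$ is lit, put $H_0=P_0$.

If $|z_0|>\max|a_j|$, then $0$ is lit. So $S=P_1+\dots+P_\nu=\sum_{j\text{ lit}}H_j$ is holomorphic at $z_0$. Thus $S/g_0$ has a Laurent expansion $\sum_{h\in\mathbb Z}s_hz^h$ in $|z|>\max|a_j|$. The first equation in (7) says that $r_0=1-\sum_{h\ge0}s_hz^h$. Hence $r_0$ is entire, and
$$P=g_0\Big(1+\sum_{h<0}s_hz^h\Big)=z^n+O(z^{n-1})\qquad(z\to\infty).$$
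Near any $z_0\neq0$, the function $P=\sum_{l\text{ lit}}H_l$ is holomorphic. Near $0$ it is bounded. By Liouville's theorem, $P$ is a monic polynomial of degree $n$.

**Step 2: one primitive for each term.** Let $q$ be a polynomial of degree less than $n$, and let $W(s)=\prod_j(s-a_j)^{c_j}$. Let $\gamma_j(z)$ be the segment from $a_j$ to $z$, and let $\gamma_0(z)$ be the radial ray from $\infty$ to $z$. For $z\notin\bigcup_jB_{jk}$, define
$$F_k(z)=W(z)\,\overline{\int_{\gamma_k(z)}q(s)W(s)e^{-N\bar zs}\,ds},$$
with $W$ continued along the path. The choice of branch does not matter, since two branches differ by a constant of modulus one.

The function $F_k$ is smooth on its domain, except at $a_k$ when $k\ge1$. Direct differentiation and estimation give
$$\bar\partial F_k=\bar q\,\omega,\qquad F_j(z)=O(|z-a_j|^{2c_j+1})\quad(z\to a_j). \tag{9}$$

We claim that
$$P_k\,(F_k-F_j)\ \text{ extends holomorphically to }U_{jk}. \tag{10}$$
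By (S) and (9), it is holomorphic on the connected set $U_{jk}\setminus B_{jk}$. For $z$ in this set and close to $a_j$, deform $\gamma_k(z)$ into $\gamma_k(a_j)$ followed by $\gamma_j(z)$. No cut of $V_k$ is crossed, and the path may touch $a_j$ because $c_j>-1$. Therefore
$$P_k(F_k-F_j)=r_k\cdot(g_kW)\cdot\overline{\int_{\gamma_k(a_j)}q(s)W(s)e^{-N\bar zs}\,ds}.$$
Here $W(s)$ is a constant multiple of $(s-a_k)^{c_k}V_k(s)$, or of $s^cV_0(s)$ if $k=0$. So $V_k$ cancels, and $g_kW$ is a constant multiple of $(z-a_k)^{c_k}E_k$, or of $z^{n+c}$.

All three factors on the right are thus holomorphic on $U_{jk}$. For $k=0$ the integral converges because $U_{j0}$ lies in a thin sector about the direction of $a_j$. The identity theorem now gives (10).

**Step 3: Stokes' theorem.** Put $\Theta=\sum_kP_kF_k$. Near any $z_0\ne0$,
$$\Theta=\sum_{l\text{ lit}}H_lF_l+\sum_{j\text{ shades }k}P_k(F_k-F_j).$$
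By (9) and (10), $\Theta$ extends smoothly to $\mathbb C\setminus\{0,a_1,\dots,a_\nu\}$, and $\bar\partial\Theta=P\bar q\,\omega$. We check that $\oint\Theta\,dz$ tends to $0$ on small circles about the omitted points and on large circles.

Parametrise $\gamma_0(z)$ by $t=|s|$ and $\gamma_j(z)$ by $t=|s-a_j|$. We use only the bounds
$$|ds|\le2|dt|,\qquad \operatorname{Re}(\bar zs)\ge\tfrac12|z|t\ \text{ on }\gamma_0(z),\qquad \operatorname{Re}\big(\bar z(s-a_j)\big)\ge\tfrac12|z|t\ \text{ on }\gamma_j(z), \tag{11}$$
the last for large $z$. Since all $c_i>-1$, the singularities of $W$ are uniformly integrable along the paths.

*At $a_j$.* Here $j$ shades every other index. So $\Theta=PF_j+O(1)=o(|z-a_j|^{-1})$, by (9).

*At $0$.* Each $P_jF_j$ is bounded. Also $P_0=O(|z|^{n+c})$, and since $\deg q<n$,
$$|F_0(z)|\le C+C\int_2^\infty t^{\,n-1+c}e^{-N|z|t/2}\,dt=O(|z|^{-n-c}).$$
So $\Theta$ is bounded.

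*At $\infty$.* We have $P_0=P-S=O(e^{C|z|})$ and $F_0=O(e^{-N|z|^2/3})$. For the other terms, $|g_jW|=C|z-a_j|^{c_j}|e^{N\bar a_jz}|$, so
$$|P_jF_j|\le C|r_j(z)|\,|z|^{c_j}\int_{\gamma_j(z)}|qW|\,e^{-N|z|t/2}\,dt .$$
The factor $|qW|$ is $O(t^{c_j})$ near $t=0$ and grows polynomially, so the integral is $O(|z|^{-c_j-1})$. Since $r_j\to0$, we get $\Theta=o(1/|z|)$.

By Stokes' theorem, $\int_{\mathbb C}P\bar q\,\omega\,dA=0$. Hence $P=p_n$. ∎

## 6. Proof of Theorem 1

**(b)** Choose the discs $D_j$ to miss $K$, and choose $R$ so that $K\subset X_0$. Theorem 2 and Lemma 3 give
$$p_n=\sum_{k=0}^\nu\mathcal A_k(1+\varepsilon_k),$$
with the stated bounds on $\varepsilon_k$. On $K$ we have $|\mathcal A_0|\asymp|z|^{n+c}$ and $|\mathcal A_j|\asymp|\kappa_j|e^{N\phi_j}$. A term with $k\notin J$ is therefore negligible relative to the largest term, and can be absorbed in that term's error.

**(a)** Part (b) gives the claim on compact subsets of $\Omega_0\cap\mathbb D$. These include a circle about $0$ of radius close to $1$. Outside this circle $p_n/\mathcal A_0-1$ is holomorphic, including at $\infty$, so the maximum principle applies.

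**(c)** Let $D\subset\bigcap_lU_{jl}$ be a small closed disc about $a_j$ on which $\phi_l<\phi_j$ for all $l\ne j,k$. Choose $D_j$ smaller than $D$. Since $\zeta=N\psi(m)$, formula (3) gives
$$P_k=g_j\,u\,e^\zeta\zeta^{-c_j},\qquad u=v_{jk}N^{c_j}(\psi/m)^{c_j}(1-m)^\sigma r_k .$$
The principal powers of $\zeta$ and $m$ are compatible, because $\psi$ is real on the real axis and $\psi'(0)>0$.

The function $u$ is holomorphic on $D$, and $|u|\asymp N|\kappa_j|$ there by Lemma 3. By Theorem 2,
$$\frac{p_n}{g_ju}-\mathcal E_{c_j}(\zeta)=f_{c_j}(\zeta)+\frac{r_j}{u}+\sum_{l\ne j,k}\frac{P_l}{g_ju}.$$
On $\partial D$ we have $|\zeta|\asymp N$ and $r_j=O(|\kappa_j|)$, and the last sum is negligible. So the right side is $O(1/N)$ on $\partial D$. The left side is holomorphic on $D$, so it is $O(1/N)$ throughout $D$. That is,
$$p_n=P_k\,\zeta^{c_j}e^{-\zeta}\big(\mathcal E_{c_j}(\zeta)+O(1/N)\big).$$

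If $k\ge1$, then $P_k=\mathcal A_k(1+O(1/N))$ by (8). If $k=0$, then $P_0=\mathcal A_0r_0$. In that case $(r_0-1)\mathcal E_{c_j}(\zeta)=O(e^{2|\zeta|-\delta N})$ is negligible on a smaller fixed disc, so $r_0$ may be replaced by $1$. ∎

## 7. Collinear and non-generic configurations

### Removing (NC)

If (NC) fails, cuts may overlap, so we tilt them. Fix a small $\theta>0$, and put $\theta_0=-\theta$ and $\theta_k=\theta$ for $k\ge1$. Cut the power $m_{jk}^{c_j}$ along $-e^{\mathrm i\theta_k}[0,\infty)$, keeping it positive on the positive axis. Define $B_{jk}$, $U_{jk}$, $g_k$, $v_{jk}$ and the loops accordingly.

For $k\geq1$, the ray $B_{jk}$ turns by $\theta$. The segment $B_{j0}$ becomes a circular arc from $a_j$ to $0$ within $|z|\le|a_j|$. The proof used the shape of the cuts in three places.

*Property (S).* Pairs of cuts that lay on different half-lines stay apart. Two rays that lay on the same half-line have different endpoints, so they become disjoint parallel rays. This also covers two cuts $B_{i0},B_{j0}$, viewed in the $1/z$-plane. If $B_{jk}$ and $B_{k0}$ lay on the same half-line, they move to opposite sides of it. They touch it only at their endpoints, which are distinct.

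*Estimate (4).* For $|\vartheta|\le\theta$, the formulas for $\psi'$ give $\operatorname{Re}\big(e^{\mathrm i\vartheta}\psi'(-te^{\mathrm i\vartheta})\big)\ge b/(2+2t)$. Hence
$$\operatorname{Re}\psi(-te^{\mathrm i\vartheta})\le-\tfrac b2\log(1+t), \tag{12}$$
and (4) holds near the tilted ray.

*The paths.* Suppose that $1-m_{jk}(z)=xe^{-\mathrm i\theta_k}+ye^{\mathrm i\theta_k}$ for some $j$ and some $x,y>0$. Then redefine $\gamma_k(z)$ so that $1-m_{jk}(s)$ follows the broken line from $0$ through $xe^{-\mathrm i\theta_k}$ to this point. Otherwise leave $\gamma_k(z)$ unchanged.

The first leg misses the cuts of $V_k$. The second leg is parallel to the nearby cuts, so it meets one only if $z$ lies on it. The paths depend continuously on $z$, and they satisfy (11) because their directions change by $O(\theta)$.

So Sections 3–6 apply with the tilted branches, and it remains to return to principal ones. The two branches of $m_{jk}^{c_j}$ have the same modulus and differ only in the sector between the two rays. By (1) and (12), $\phi_k<\phi_j$ on this closed sector, except possibly at $a_j$.

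It follows that $v_{jk}$ is unchanged for every arrow $j\to k$. In (a) and (b), $\mathcal A_k$ changes only where it is negligible relative to the largest term. In (c), the product $\mathcal A_k\zeta^{c_j}$ is unchanged, and $e^\zeta\zeta^{-c_j}$ changes negligibly on $\partial D$. Thus Theorem 1 holds as stated without (NC).

### Non-generic configurations

The proof of Lemma 3 also gives, for any configuration,
$$r_j(z)=-\frac1{z-a_j}\sum_\pi\kappa_\pi+O\Big(\frac1N\sum_\pi|\kappa_\pi|\Big)\qquad\text{on }X_j .$$
Here $\pi$ runs over all chains of arrows from $j$ to $0$. The number $\kappa_\pi$ is the product in (2) along $\pi$, with each $\beta_{ik}$ multiplied by the phase $E_k(a_i)/E_i(a_i)$. Together with Theorem 2, this gives an expansion of $p_n$ away from the charges, even when some $\Omega_j$ is empty.

## Appendix. Comparison with the formulas of [6]

**The constants.** In this paragraph, powers of $z-a_i$ and of $z$ have the branches fixed in [6], and $W_j$, $\widetilde\eta_{kj}$ and $\mathsf{chain}(j)$ are as defined there. Put $w_j=\prod_{i\ne j}(a_j-a_i)^{c_i}$. The conventions of [6] give
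$$\frac{z^{n+\sum c}}{W}=g_0,\qquad \big[(z-a_i)^{c_i}\big]_{\mathbf B[k]}=(a_k-a_i)^{c_i}m_{ik}^{c_i},\qquad W_j=w_j(z-a_j)^{c_j}V_j .$$
Letting $z\to a_j$ in the definition of $\widetilde\eta_{kj}$, we get
$$\widetilde\eta_{kj}\,\frac{(a_j-a_k)^{c_k}}{(a_k-a_j)^{c_j}}=v_{jk}\frac{w_j}{w_k}.$$
Also $\prod_{i\ne j}a_j^{c_i}=v_{j0}w_j$.

So an arrow $i\to k\ge1$ contributes the factor $\beta_{ik}w_i/w_k$ to $\mathsf{chain}(j)$, and the last arrow $k_1\to0$ contributes $a_{k_1}\beta_{k_10}w_{k_1}$. The product telescopes to $\mathsf{chain}(j)=w_j\kappa_j$. Hence
$$-\frac{E_j\,(z-a_j)^{c_j}}{W_j}\,\frac{\mathsf{chain}(j)}{z-a_j}=\mathcal A_j,$$
and our leading terms are exactly those of [6].

**The factor $1+\varepsilon$ in (c).** For $k\ge1$, the arXiv version of [6, Theorem 1.6] omits this factor. It is dropped in the last line of the proof there. It can be absorbed in the additive $O(1/N)$ wherever $\mathcal E_{c_j}(\zeta)$ is bounded, in particular for bounded $\zeta$. It cannot be absorbed on a whole fixed disc.

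For example, take $a_1=\frac12$, $a_2=\frac{\mathrm i}{10}$ and $c_1=2$, so that $2\to1\to0$. Up to a negligible error, $r_1=T_{10}1$ is minus the principal part of $g_0/g_1$ at its double pole $a_1$. At a fixed point of $\Omega_1$ this gives
$$\frac{p_n}{\mathcal A_1}=1+\frac1N\Big(C+\frac{a_1}{b_{10}(z-a_1)}\Big)+O(e^{-\delta N})$$
for a constant $C$. At a fixed point of $\Omega_1$ near $a_2$ we have $\operatorname{Re}\zeta\asymp N$. There the formula without $1+\varepsilon$ would make $p_n/\mathcal A_1-1$ exponentially small, which contradicts this expansion.
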